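# Superconducting Memristors with a Certifiably Quantum Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A memristor is a resistor whose conductance is set by an internal state. In feedback-based quantum memristors this state is a classical register, and in the original superconducting design the conductance is fixed by an applied flux. We show that a circuit of the latter type, biased near the pair-breaking threshold, is a passive memristor whose state variable is its own density operator. Within a weak-tunneling master equation that retains all oscillator levels, we prove that the current–voltage loop is pinched for every state. The terminal voltage applies any unitary to a nonvolatile multilevel memory, and the area of a slow loop is quantized and reads that memory. The loop areas of two elements violate a Bell inequality, approaching the quantum maximum, and predicting the mean current of a chain is BQP-hard.

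---

Resistive elements with memory are of interest because one component both stores and processes information. A voltage-controlled memristive system obeys [1]

$$
I=G(x,v)\,v,\qquad \dot x=f(x,v),\tag{1}
$$

where $v$ is the input, $x$ the internal state and $G$ the memductance. Its signature is a hysteresis loop pinched at the origin. A natural goal for a quantum version is that $x$ itself be a quantum state, written by the voltage and read by the current.

The first quantum memristor [2] and the photonic experiments [3,4] update a classical register by measurement feedback. Bartkiewicz, Tulewicz and Miranowicz recently showed that a device of this kind is unsteerable, and proposed a steering test for an extension that stores photons in delay loops [5]. Quantum stochastic models [6], superpositions of resistance states [7] and passive optical delays [8] have also been studied. Building on a classical proposal [9], Salmilehto *et al.* [10] obtained pinched loops from quasiparticle tunneling in a SQUID with cancelled supercurrent, using two oscillator levels. Such elements can be entangled [11]. Their memductance, however, depends only on the instantaneous applied flux.

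In this Article, we give that circuit a quantum memory which can be certified from its terminals. Several ingredients are known. Estève, Aprili and Gabelli derived the master equation of a biased junction in series with a resonator and simulated its Zeno dynamics [12]. Bias-selected multiphoton loss [13] and photon-to-electron conversion [14] have been observed, and control by Zeno blockade is an established idea [15]. We add the memristive law and its storage capacity, a write protocol with an explicit error estimate, the quantization of the loop area, and two separations from classical memristors. To our knowledge, neither separation has been obtained for a memristor before.

We first explain why the operating principle of Ref. [10] has to change. There, input and output are expectation values in the same state. *Suppose the input takes both signs on a convex set of states, and the output vanishes whenever the input does. Then their ratio is the same for all these states.* To see this, take two states with inputs $V_+>0>V_-$ and outputs $I_\pm$. Their mixture with weights proportional to $|V_-|$ and $V_+$ has zero input, hence zero output, so $I_+/V_+=I_-/V_-$. An exactly pinched device of that kind cannot have a state-dependent memductance. We therefore take the *applied* voltage as the input.

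The circuit is an inductive loop interrupted by a dc SQUID threaded by half a flux quantum, with

$$
\hat H_S=E_C\hat n^2+\tfrac12E_L(\hat\varphi-\varphi_d)^2,\qquad \dot\varphi_d=2eV(t)/\hbar .\tag{2}
$$

Here $V$ is the electromotive force of a source in series with the inductor. We define $\hbar\omega=\sqrt{2E_CE_L}$ and $g=(E_C/32E_L)^{1/4}$, and allow any $g>0$. In contrast to Ref. [10], the two junctions are identical and no background quasiparticles are needed. The electrodes have gap $\Delta$ and are at zero temperature, and the SQUID has normal resistance $R$. We assume that $\hbar\omega<2\Delta$ and that $4\Delta/\hbar\omega$ is not an integer. The voltage consists of a slow part $v$ and a weak resonant tone with envelope $u$:

$$
V(t)=v(t)+\frac{2g\hbar}{e}\left[iu(t)e^{-i\omega t}+\text{c.c.}\right].\tag{3}
$$

In the Born–Markov and secular approximations, the state in the rotating frame obeys (Appendix A)

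$$
\dot\rho=-i[\Lambda(v)+ua^\dagger+u^*a,\rho]+\sum_{\sigma=\pm}\sum_{l\in\mathbb Z} w(\sigma ev+l\hbar\omega)\Big(A_l\rho A_l^\dagger-\tfrac12\{A_l^\dagger A_l,\rho\}\Big).\tag{4}
$$

The Lamb shift $\Lambda$ is diagonal in the Fock basis, and $A_l$ is the part of $e^{ig(a+a^\dagger)}$ that removes $l$ photons. A jump $(\sigma,l)$ transfers the charge $\sigma e$. The pair-breaking rate $w(E)$ vanishes for $E<2\Delta$, jumps to $w_0=\pi\Delta/2e^2R$ at the threshold, and increases beyond it. All results below are proved for Eq. (4) and its jump record.

Let $F_{mn}=|\langle m|e^{ig(a+a^\dagger)}|n\rangle|^2$. Counting jumps gives the quasiparticle current, averaged over an oscillator period:

$$
I=\mathrm{Tr}[\hat G(v)\rho]\,v,\qquad \hat G(v)=\sum_n\frac{I_n(v)}{v}|n\rangle\langle n|,\tag{5}
$$

$$
I_n(v)=e\sum_m F_{mn}\big[w\big((n-m)\hbar\omega+ev\big)-w\big((n-m)\hbar\omega-ev\big)\big].\tag{6}
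$$

Equations (4) and (5) have the form of Eq. (1) with $x=\rho$, and the tone enters through the same pair of terminals as $v$. Since $w$ is nondecreasing, $\hat G\ge0$. Since $I_n(0)=0$, *the response is passive and pinched for every state and every waveform*. The state dependence is essential: *no smooth deterministic memristive system with finitely many state variables reproduces this response*, even with $u=0$ (Appendix B).

The gap protects part of the state space. Define

$$
D=\left\lceil\frac{2\Delta}{\hbar\omega}\right\rceil,\qquad v_n=\frac{2\Delta-n\hbar\omega}{e},\qquad \gamma_n=w_0F_{0n}=w_0e^{-g^2}\frac{g^{2n}}{n!}.\tag{7}
$$

For $1\le d\le D$, let $W_d$ be the bias window $v_d<|v|<v_{d-1}$, and let $\mathcal H_d$ be the span of $|0\rangle,\dots,|d-1\rangle$. In $W_d$ a jump must absorb at least $d$ photons. Thus $\mathcal H_d$ is lossless, while level $d$ decays at a rate of at least $\gamma_d$. Zero bias lies in $W_D$, where every level $n\ge D$ can decay directly to the vacuum and no level is excited. *The nonvolatile memory is therefore exactly $\mathcal H_D$.* With the input off, it evolves by a known diagonal unitary.

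The tone writes into this memory, because the loss of level $d$ confines the driven oscillator. *For $2\le d\le D$ and $v\in W_d$, there is a constant $c$ such that every unitary $U$ on $\mathcal H_d$ is realized, up to a phase, by a tone of any prescribed duration $T>c$, with*

$$
\langle\psi|U^\dagger\rho(T)U|\psi\rangle\ge(1-c/T)^2\tag{8}
$$

*for every initial $\psi\in\mathcal H_d$* (Appendix C). This holds whatever the values of the Lamb shifts. For a qubit rotation through the angle $\alpha$ about an equatorial axis, one may take $c=\alpha^2/\gamma_2$.

To read the memory we use the loop area $\mathcal A=\oint I\,dv$, the memory quantifier of Ref. [10]. Set $u=0$ and sweep $v$ from $0$ to $2\Delta/e$ and back at slope $\pm s$. For a state in $\mathcal H_d$, define

$$
q=\exp\!\Big(-\frac{\hbar\omega}{es}\min_{1\le n<d}\gamma_n\Big).
$$

*The vacuum passes no charge. With probability at least $1-q$, level $n\ge1$ passes exactly one electron, on the rising branch and inside $W_n$, and is reset to the vacuum* (Appendix D). A single slow loop thus has area $0$ or $es$, and the voltage at which the electron passes identifies $n$. On average,

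$$
\left|\frac{\langle\mathcal A\rangle}{es}-\big(1-\langle0|\rho|0\rangle\big)\right|\le d\,q .\tag{9}
$$

Preceded by a write operation, the sweep measures the memory in any basis. In particular, if the write maps $|\psi\rangle$ to $|0\rangle$, then $\langle\mathcal A\rangle/es\to1-\langle\psi|\rho|\psi\rangle$ as $T\to\infty$ and then $s\to0$. Repeating write and sweep with alternating polarity traces a pinched loop with two lobes. Hysteresis also occurs without the tone. Starting from the vacuum, a sweep beyond $(2\Delta+\hbar\omega)/e$ carries no subgap current while rising, but it excites the oscillator and carries a positive current in $W_1$ while falling.

Our model is idealized. It omits dielectric loss, bias noise, junction imbalance, Andreev tunneling and the quasiparticles left by earlier readouts. We do not bound the corrections to the weak-tunneling approximation itself, which requires $w_0\ll\omega$. Single-shot operation also requires single-electron detection, which has been reported for a related photon-assisted process [14].

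We now turn to the quantumness of the memory. The terminal behavior of one element cannot settle this question, since a classical machine could store the entries of $\rho$ to any accuracy. Two elements can settle it. Take identical ones, biased in $W_2$, with a switchable inductive coupling $J(a_1^\dagger a_2+\text{h.c.})$. Write a photon into one, share it through the coupler, and disconnect them. Each element then receives a tone whose phase is selected by a local random bit, followed by a read sweep. Its outcome is $+1$ if its loop has positive area and $-1$ otherwise. No run is discarded.

Elements that retain only classical variables after the disconnection obey the Clauser–Horne–Shimony–Holt inequality $S\le2$ [16]. This holds for any number of variables, any noise, any shared history and any local feedback. In contrast, *if the tones and the exchange last a total time $T>65/\gamma_2$, our circuit gives* (Appendix E)

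$$
S\ \ge\ 8(1-q)^2\Big(\cos\frac\pi8-\frac{6\pi^2}{\gamma_2T}\Big)^2-4 ,\tag{10}
$$

which tends to the quantum maximum $2\sqrt2$ as $T\to\infty$ and $q\to0$. Unlike a steering test [5], this certificate needs no trusted measurement on either side.

As an example, take $\Delta=200\ \mu$eV, $\omega/2\pi=6$ GHz, $R=1$ MΩ and $g=1$. This value of $g$ corresponds to an impedance of 8.2 kΩ, compared with 4.5 kΩ in Ref. [13]. Then $D=17$, $w_0/\omega\approx0.05$ and $\gamma_2\approx3.6\times10^8\ \text{s}^{-1}$. Choosing $\gamma_2T=2000$ and $q=10^{-3}$ gives $S>2.38$ in a run of about 6 μs. Parasitic processes of total rate at most $\kappa$ per element lower $S$ by at most $16\kappa t$ in a run of length $t$. A parasitic lifetime of 0.3 ms is therefore sufficient. This is demanding for a high-impedance resonator, and the protocol has not been optimized.

The second separation concerns mean currents alone. In a linearly coupled network of $N$ oscillators with the damping of Ref. [10], the amplitudes $\langle a_j\rangle$ obey $N$ closed linear equations and determine all mean currents, however entangled the network is. Now consider a chain of $N$ of our elements, initially in the vacuum, with a fixed nearest-neighbor coupling $J$. Fix a probe bias $v_*\in W_1$. *For every $N$-qubit circuit with acceptance probability $p$, and every $\delta>0$, one can efficiently compute a value of $J$ and voltage waveforms of polynomial duration after which the first element carries a mean current $I$ with*

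$$
\left|\frac{I}{I_1(v_*)}-p\right|\le\delta\tag{11}
$$

(Appendix F). Predicting this current to fixed accuracy is therefore BQP-hard. Unless BPP = BQP, no efficiently simulable classical network reproduces it. This is a statement of principle and does not include fault tolerance.

In conclusion, quasiparticle tunneling near the gap edge yields a passive memristor with an operator-valued memductance and a nonvolatile quantum memory of dimension $\lceil2\Delta/\hbar\omega\rceil$. The whole of this memory can be written and read through one pair of terminals, and the hysteresis loops themselves certify that it is quantum. Faster protocols that exploit the Lamb-shift anharmonicity [12] are a natural next step toward an experiment.

## Appendix A: Master equation of the voltage-biased circuit

We follow Ref. [12], adding the SQUID and the tone. The tunneling Hamiltonian is $e^{i\hat\varphi/2}B+\text{h.c.}$, with $B=e^{i\pi/4}B_1+e^{-i\pi/4}B_2$, where $B_j$ transfers one electron across junction $j$. The two junctions are identical and uncorrelated, so

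$$
\langle B(t)B(0)\rangle=i\langle B_1(t)B_1(0)\rangle-i\langle B_2(t)B_2(0)\rangle=0 .
$$

All second-order pair terms therefore cancel at every frequency, while the normal correlators add.

Apply the unitary $e^{i\varphi_d\hat n}$, followed by $e^{-ieV\hat\varphi/E_C}$. With $\hat\varphi=2g(a+a^\dagger)$ and $E_C=4g^2\hbar\omega$, the Hamiltonian becomes, up to a scalar,

$$
\hbar\omega a^\dagger a+\frac{e\dot V}{2g\omega}(a+a^\dagger)+H_{\rm el}+\big[e^{i\varphi_d/2}e^{ig(a+a^\dagger)}B+\text{h.c.}\big],
$$

where $H_{\rm el}$ describes the electrodes. For $g|u|\ll\omega$ and $e|\dot v|\ll g\hbar\omega^2$, the second term reduces in the rotating frame to $\hbar(ua^\dagger+u^*a)$, and the tone is negligible in $\varphi_d$. In the same frame,

$$
e^{\pm ig(a+a^\dagger)}\to\sum_l(\pm1)^lA_le^{-il\omega t}.
$$

Each tunneling term thus delivers an energy $\sigma ev+l\hbar\omega$ to the electrodes. The golden-rule rates of these terms give the dissipator in Eq. (4). Their principal-value parts multiply the diagonal operators $A_l^\dagger A_l$ and give $\Lambda$. Its logarithmic singularities at the thresholds are integrable along a sweep. A bias step in Eq. (4) stands for a ramp that is slow compared with $1/\omega$ and fast compared with $1/w_0$.

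The zero-temperature BCS rate [17], with its elliptic integrals written out, is

$$
w(E)=\frac1{e^2R}\int_0^{\pi/2}\Big(\xi-\frac{2\Delta^2}{\xi}\Big)d\theta,\qquad \xi=\sqrt{E^2\cos^2\theta+4\Delta^2\sin^2\theta},
$$

for $E>2\Delta$. It is increasing and starts at $w_0$. The inequalities $\max(2\Delta,E\cos\theta)\le\xi\le E\cos\theta+2\Delta\sin\theta$ give $|e^2Rw(E)-\max(E,0)|\le2\Delta$ for all $E$. Since $\sum_mF_{mn}=1$,

$$
|I_n(v)|\le\frac{2e|v|+4\Delta}{eR}\quad\text{for all }n.\tag{A1}
$$

The estimates below are independent of any high Fock-space cutoff used to define Eq. (4).

## Appendix B: Absence of a finite-dimensional classical model

The term $m=0$ in Eq. (6) makes $I_n$ jump at $v=v_n$ by $e\gamma_n>0$. For $k<n$, the function $I_k$ can jump only at $\pm v_l$ with $l\le k$. None of these points equals $v_n$, because $4\Delta/\hbar\omega$ is not an integer. The functions $I_0,I_1,\dots$ are therefore linearly independent.

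Start in the vacuum and apply for a time $t$ a bias $v^{(k)}$ with $k\hbar\omega<ev^{(k)}-2\Delta<(k+1)\hbar\omega$. Then step to a probe bias $v$. The resulting current $y_k(t,v)$ satisfies

$$
\partial_ty_k(0,v)=\sum_{m=1}^kF_{m0}\,w(ev^{(k)}-m\hbar\omega)\,[I_m(v)-I_0(v)] .
$$

The coefficient with $m=k$ is positive. These functions of $v$, for $k=1,2,\dots$, are thus linearly independent.

Now take Eq. (1) with $x\in\mathbb R^p$ and initial state $x_0$. Allow explicit time dependence, with $G$ and $f$ continuously differentiable in $(x,t)$. Then

$$
\partial_ty_k(0,v)=v\big[\nabla_xG(x_0,v,0)\cdot f(x_0,v^{(k)},0)+\partial_tG(x_0,v,0)\big].
$$

These functions span at most $p+1$ dimensions, which is a contradiction.

## Appendix C: Confinement error and control of the memory

*Confinement.* General error bounds for dissipative Zeno dynamics are given in Refs. [18]. We need one that allows time-dependent, unbounded Hamiltonians and is independent of $\Lambda$.

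Consider $N$ elements biased in $W_d$, with tones $u_j(t)$ and exchange coupling $J(t)\ge0$. Let each have at most $z$ neighbors, and let $H(t)$ be the Hamiltonian in Eq. (4) including the coupling. Let $P$ project onto $\mathcal H_d^{\otimes N}$, and let $U(t)$ be generated by $PHP$.

For a normalized initial vector $\psi_0=P\psi_0$, the no-jump vector solves $i\dot\psi=(H-i\Gamma/2)\psi$. Here $\Gamma\ge0$ is the diagonal total jump rate, and $\Gamma P=0$. We claim that

$$
\eta:=\|P\psi(T)-U(T)\psi_0\|\le2\int_0^Tr\,dt,\qquad r=\frac d{\gamma_d}\sum_j\big(|u_j|+zJ\sqrt{d-1}\big)^2 .\tag{C1}
$$

Let $\Pi_j$ project onto the states with element $j$ in level $d$ and all others below $d$. Only these states are connected to $P$ by $H$, and

$$
\|PH\Pi_j\|\le\sqrt d\,\big(|u_j|+zJ\sqrt{d-1}\big).
$$

Since $\Gamma\ge\gamma_d\sum_j\Pi_j$, the Cauchy–Schwarz inequality gives

$$
\|PH(1-P)\psi\|^2\le r\,\langle\psi|\Gamma|\psi\rangle=-r\,\frac{d}{dt}\|\psi\|^2 .
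$$

Duhamel's formula for $P\psi$, followed by Cauchy–Schwarz in time, yields

$$
\eta^2\le\Big(\int_0^T\|PH(1-P)\psi\|\,dt\Big)^2\le\big(1-\|\psi(T)\|^2\big)\int_0^Tr\,dt .
$$

Finally, $\|\psi(T)\|\ge1-\eta$ implies $1-\|\psi(T)\|^2\le2\eta$. This proves Eq. (C1).

The full state satisfies $\rho(T)\ge|\psi(T)\rangle\langle\psi(T)|$. Hence, for every projector $E\le P$,

$$
\sqrt{\mathrm{Tr}\,E\rho(T)}\ \ge\ \|EU(T)\psi_0\|-\eta .\tag{C2}
$$

The same proof applies if $\psi_0$ is entangled with a reference system.

*Control.* For one element, $PHP=P\Lambda+ub^\dagger+u^*b$, with $b=PaP$. Let $\mu_n=\Lambda_{n+1}-\Lambda_n$. For each value $\mu$ among $\mu_0,\dots,\mu_{d-2}$, define

$$
X_{\mu\vartheta}=\sum_{n\le d-2:\ \mu_n=\mu}\sqrt{n+1}\,e^{i\vartheta}|n+1\rangle\langle n|+\text{h.c.}
$$

Summing over $\mu$ shows that the complex Lie algebra generated by these operators contains $b$ and $b^\dagger$. We have

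$$
[b,b^\dagger]=P-d\,|d-1\rangle\langle d-1|,\qquad \big[[b,b^\dagger],b\big]=d\sqrt{d-1}\,|d-2\rangle\langle d-1| .
$$

The algebra thus contains the top link of $b$ and its adjoint. Subtracting them and repeating gives every $|n\rangle\langle n+1|$ and its adjoint, and these generate $\mathfrak{sl}(d)$. Consequently, every element of $SU(d)$ is a finite product of factors $e^{-i\beta X_{\mu\vartheta}}$ with $\beta\ge0$ [19].

The products of at most $M$ factors, each with $\beta\le M$, form compact sets whose union is $SU(d)$. By Baire's theorem one of these sets has an interior point, and finitely many of its translates cover the group. A single $M$ therefore suffices for all targets.

Given $U$ and $T$, factorize $e^{i\Lambda T}U$ in this way, up to a phase. Put $\epsilon=T^{-1}\sum\beta\le M^2/T$. For each factor, apply $u=\epsilon e^{i(\vartheta-\mu t)}$ for a time $\beta/\epsilon$.

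In the interaction picture of $\Lambda$, the Hamiltonian during a pulse is $\epsilon X_{\mu\vartheta}+\epsilon Y(t)$. The term $Y$ oscillates at the nonzero frequencies $\mu_n-\mu$, so its integral is bounded. One integration by parts in Duhamel's formula shows that $Y$ changes the propagator by $O(\epsilon(1+\beta))$. The total control error is thus $O(1/T)$, uniformly in $U$. Equation (C1) adds at most $2dM^4/\gamma_dT$, and Eq. (C2) then gives Eq. (8).

For $d=2$ we have $Y=0$. In the frame rotating at $\mu_0$, a rotation through $\alpha$ requires $\epsilon=\alpha/2T$, and Eq. (C1) gives $\eta\le\alpha^2/\gamma_2T$.

## Appendix D: Quantization of the loop area

For $u=0$, the populations and the jump record form a classical Markov process. On $\mathcal H_D$ and for $0\le v<2\Delta/e$, all allowed jumps have $\sigma=+$ and $l\ge1$. The vacuum is inert, and level $n\ge1$ is inert until $v$ passes $v_n$.

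Inside $W_n$, the only transition from level $n$ is $n\to0$, with a rate of at least $\gamma_n$. The rising branch spends the time $\hbar\omega/es$ in this window. The transition therefore occurs there with probability at least $1-q$, and nothing happens afterwards.

If $N_\uparrow$ and $N_\downarrow$ electrons pass on the two branches, then $\mathcal A=es(N_\uparrow-N_\downarrow)$. In the event just described, $\mathcal A=es$. Otherwise $N_\uparrow+N_\downarrow\le n\le d-1$, so $|\mathcal A/es-1|\le d$. Averaging over $n$ proves Eq. (9).

## Appendix E: Bell inequality for hysteresis loops

Work in the frame rotating at $\mu_0$ and set $\epsilon=\pi/T$. The protocol has three stages.

1. Drive the first element with $|u_1|=\epsilon$ for a time $T/2$. The confined dynamics prepares $|10\rangle$.
2. Set $J=\epsilon$ for a time $T/4$, which gives $(|10\rangle-i|01\rangle)/\sqrt2$. Then disconnect the coupler.
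3. Apply $u_j=\epsilon e^{i\vartheta_j}$ to both elements for a time $T/4$.

The ideal correlator of the two occupations, valued $\pm1$, is $\sin(\vartheta_1-\vartheta_2)$. For setting bits $x$ and $y$, choose $\vartheta_1=\pi/2+x\pi/2$ and $\vartheta_2=\pi/4-y\pi/2$. The product of the outcomes then equals $(-1)^{xy}$ with probability $\cos^2(\pi/8)$ for every pair of settings.

With $d=2$ and $z=1$, each stage contributes $\epsilon^2T/\gamma_2$ to $\int r\,dt$. Hence $\eta\le6\pi^2/\gamma_2T$. Apply Eq. (C2) to the projector onto the winning occupations. By Appendix D, both sweeps report these occupations correctly with probability at least $(1-q)^2$. The winning probability therefore obeys

$$
p_{\rm win}\ge(1-q)^2\big(\cos(\pi/8)-\eta\big)^2 .
$$

Since $S=8p_{\rm win}-4$, Eq. (10) follows.

An additional dissipator with $\sum_kL_k^\dagger L_k\le\kappa$ has diamond norm at most $2\kappa$. Two such terms, acting for a time $t$, change any probability by at most $2\kappa t$. They thus change $S$ by at most $16\kappa t$.

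## Appendix F: Computational hardness of the mean current

Bias all elements at the same point of $W_2$. In the frame rotating at $\mu_0$, up to a scalar,

$$
PHP=\sum_j(u_j\sigma_j^++\text{h.c.})+H_J,\qquad H_J=J\sum_jh_j,\qquad h_j=\sigma_j^+\sigma_{j+1}^-+\text{h.c.}
$$

Single-qubit gates and the nearest-neighbor gates $e^{-i\pi h_j/2}$ are universal with polynomial overhead [20]. Let the circuit consist of $M$ such gates and accept when the first qubit is in $|1\rangle$.

A layer of single-qubit gates takes at most three equatorial pulses of amplitude $\epsilon$ per element. The coupling causes an error $O(NJ/\epsilon)$ during the layer.

For a two-qubit gate we use standard refocusing [21]. Choose a set of sites containing exactly one end of every bond except bond $j$, and both ends or neither end of bond $j$. Let $Z$ be the product of $\sigma^z$ over this set. Then $H_J+ZH_JZ=2Jh_j$. With $t_0=\pi/4KJ$, the Trotter estimate gives

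$$
\big\|\big(Ze^{-iH_Jt_0}Ze^{-iH_Jt_0}\big)^K-e^{-i\pi h_j/2}\big\|=O(N^2/K).
$$

The whole sequence has $O(MK)$ pulse layers and lasts $T=O(M/J+MK/\epsilon)$. Adding the confinement error from Eq. (C1), the total error in the state vector is

$$
O\!\left(\frac{MN^2}{K}+\frac{MKNJ}{\epsilon}+\frac{N(MK\epsilon+J^2T)}{\gamma_2}\right).
$$

Choose

$$
K=\left\lceil \frac{MN^2}{\delta}\right\rceil,\qquad \epsilon=\frac{\delta\gamma_2}{MKN},\qquad J=\frac{\delta\epsilon}{MKN}.
$$

The error is then $O(\delta)$, and $T=O(M^5N^6/\delta^4\gamma_2)$.

By Eq. (C2), the first element occupies levels $1$ and $0$ with probabilities at least $p-O(\delta)$ and $1-p-O(\delta)$, respectively. Its higher levels thus have total weight $O(\delta)$. Now step its bias to $v_*$. There $I_0=0$ and $I_1>0$, and all $I_n$ are uniformly bounded by Eq. (A1). The mean current just after the step is $I_1(v_*)[p+O(\delta)]$, with a constant that depends only on the element and on $v_*$. Rescaling $\delta$ proves Eq. (11).
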